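\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!50!black]{hyperref}
\allowdisplaybreaks[2]
\newtcolorbox{questionbox}{colback=gray!20,colframe=gray!20,boxrule=0pt,arc=0mm,breakable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\hSigma}{\widehat\Sigma}
\newcommand{\Npar}{N_{\mathrm{par}}}
\newcommand{\eps}{\varepsilon}
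\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{arctanh}

\title{Robust Schwartz--Zippel, Optimal Leakage,\\ and the Minimax Risk Curve on the Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Gaussian regression over a known space of degree-$k$ polynomials on the Boolean cube. Without noise, order $2^k$ observations per coefficient identify the target. With noise, Weinberger showed that the parametric rate can require about $e^{\Lambda}$ observations per coefficient, for an explicit $\Lambda$ between $k\log4$ and $2k$. We determine the worst-subspace minimax risk throughout the exponentially long range between these scales, up to constants in the exponent. With $\kappa$ observations per coefficient, the risk is infinite if $\kappa\le c2^k$. If $\kappa\ge C2^k$, it is the parametric rate times $\exp\Theta\big(1+(\Lambda-\log\kappa)_+^{3/2}/\sqrt k\big)$. This holds in every model dimension when the ambient dimension is unrestricted, and in a large range of model dimensions on each fixed cube.

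The result rests on two new inequalities. The first is a robust Schwartz--Zippel lemma with no loss in the probability: every $h$ of degree at most $k$ satisfies $\Pp(|h|\ge c^k\|h\|_2)\ge2^{-k}$, where $c$ is universal. The second continues the Polyanskiy--Samorodnitsky uncertainty principle past its boundary: a set $e^{\Delta}$ times larger than the critical size must leak an $\exp\{-O(1+\Delta^{3/2}/\sqrt k)\}$ fraction of the energy, as long as its measure is at most $2^{-k-1}$. The order of this exponent is optimal. The first proof uses perfect matchings between restrictions. The second uses the noise operator at complex times.
\end{abstract}

\noindent\rule{\linewidth}{0.4pt}\par
{\small\noindent\textbf{Keywords:} minimax linear regression, uncertainty principle, Remez inequality, anticoncentration, Boolean cube, complex hypercontractivity.\par}
\tableofcontents

\section{Introduction}\label{sec:intro}

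A regression problem with $m$ unknown coefficients passes through three stages as data accumulate. At first, the observations do not determine the target even without noise. Later they do, but noise is strongly amplified. Eventually the error settles at the parametric rate $\sigma^2m/n$ \cite{HKZ12,Mou22,EHE24}.

For models consisting of degree-$k$ polynomials on $\{-1,1\}^d$, the first stage can last for order $2^k$ observations per coefficient, because such a polynomial can be supported on a subcube of codimension $k$. Weinberger \cite{Wei26} located the start of the third stage. In the worst case it requires $\exp\{\Lambda_{d,k}+O(k^{1/3})\}$ observations per coefficient, where $k\log4\le\Lambda_{d,k}\le2k$. The middle stage is therefore exponentially long. The results of \cite{Wei26} show that the error there exceeds the parametric rate, but they do not determine its size or bound it from above.

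\begin{questionbox}
\textbf{Statistical question.} How large can the prediction error be when there are enough samples for exact noiseless recovery, but too few for the parametric rate?
\end{questionbox}

A sample can miss a rare set $E$. It then learns about a direction $h$ of the model only through the \emph{leakage} $\E[h^2\1_{E^c}]/\E[h^2]$, the fraction of the energy of $h$ outside $E$. The uncertainty principles of \cite{PS19,Wei26} identify $e^{-\Lambda_{d,k}}$ as the critical measure at which the leakage first drops noticeably below one. At measure $2^{-k}$ it can vanish. The statistical question turns on what happens in between.

\begin{questionbox}
\textbf{Geometric question.} How little of its energy can a degree-$k$ polynomial have outside a set of prescribed measure?
\end{questionbox}

This asks for a Remez inequality on the cube. For log-concave measures, such inequalities follow from convexity \cite{CW01,NSV03}. On the cube, a polynomial can vanish on most inputs, and those methods are unavailable.

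\medskip
\noindent\textbf{An illustrative example.}
Let $T_k$ be the Chebyshev polynomial, and put
\[
 Z=\frac{x_1+\dots+x_d}{\sqrt d},\qquad y=\sqrt{2k\log2.1},\qquad h=T_k(Z/y).
\]
The set $E=\{|Z|>y\}$ has measure at most $2\cdot2.1^{-k}$, and $|h|\le1$ outside it. On $\{|Z|\ge1.8\sqrt k\}$ we have $|h|\ge\frac12\,2.56^k$, and in the Gaussian limit this event has probability $e^{-1.62k-o(k)}$. Since $2.56^2e^{-1.62}>1.25$, we get $\E[h^2]\ge1.25^k$ for large $k$ and then large $d$.

Thus a set exponentially smaller than a subcube of codimension $k$ can hold all but an exponentially small part of the energy. The Schwartz--Zippel lemma says that the remaining part is nonzero, but gives no lower bound on it that is uniform in $d$. We show that exponentially small is the worst that can happen.

\subsection{Preliminaries}\label{sec:model}

We use the setting of \cite{Wei26}. Expectations and norms of functions on $\{-1,1\}^d$ refer to the uniform measure $\mu_d$. We expand $h=\sum_A\widehat h(A)\chi_A$ in Walsh characters and write $S_d=x_1+\dots+x_d$. The real functions of degree at most $k$ form the space $\cP_{d,k}$, whose dimension is $D_{d,k}$.

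\smallskip
\noindent\textbf{Statistical setup.}
The learner knows an $m$-dimensional subspace $V\subseteq\cP_{d,k}$, with orthonormal basis $\Phi=(\phi_1,\dots,\phi_m)^\top$. It observes
\[
 Y_i=\theta^\top\Phi(X_i)+\xi_i,\qquad X_i\sim\mu_d,\qquad \xi_i\sim N(0,\sigma^2),\qquad 1\le i\le n,
\]
where all $X_i$ and $\xi_i$ are independent, $\sigma>0$, and $\theta\in\R^m$ is unknown. The empirical covariance is $\hSigma=n^{-1}\sum_i\Phi(X_i)\Phi(X_i)^\top$.

\smallskip
\noindent\textbf{Key definitions.}
Let $Q_{1-\delta}(Z)=\inf\{r\ge0:\Pp(Z\le r)\ge1-\delta\}$. The minimax risk of $V$ and the worst-subspace risk are
\[
 \mathcal R^*_{n,\delta}(V)=\inf_{\widehat\theta}\sup_{\theta}Q_{1-\delta}\big(\|\widehat\theta-\theta\|_2^2\big),
 \qquad
 \fR_{n,\delta}(d,k,m)=\sup_{V\subseteq\cP_{d,k},\ \dim V=m}\mathcal R^*_{n,\delta}(V).
\]
Throughout, $0<\delta\le1/4$, and
\[
 t=\log(1/\delta),\qquad \kappa=\frac n{m+t}.
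\]
The parametric rate is then $\sigma^2/\kappa$. The threshold $\Npar(d,k,m,A,\delta)$ is the least $N$ such that $\fR_{n,\delta}(d,k,m)\le A\sigma^2/\kappa$ for all $n\ge N$. We write $p_\rho(d,k,m)$ for the least measure of a set outside which all functions in some $m$-dimensional subspace of $\cP_{d,k}$ have leakage at most $\rho$.

\smallskip
\noindent\textbf{Entropy and the uncertainty curve.}
For $x\in[0,1]$ and $q\in[0,1/2]$, let
\[
 I(x)=\sup_{a\in\R}\,(ax-\log\cosh a),\qquad \Psi(q)=I\big(2\sqrt{q(1-q)}\big).
\]
Then $x^2/2\le I(x)\le x^2$ and $I'=\artanh$. The function $\Psi$ is increasing and concave, with $\Psi(0)=0$, $\Psi(1/2)=\log2$, and
\[
 \Psi'(q)=2(1-2q)\frac{\artanh z}{z},\qquad z=2\sqrt{q(1-q)};
\]
see \cite[Lemma B.1]{Wei26}. In particular, $\Psi'$ decreases from $2$ to $0$. We put
\[
 \Lambda_{d,k}=d\,\Psi(k/d)\in[k\log4,\,2k],\qquad
 M_{d,k}=\binom d{\lfloor k^{1/3}\rfloor},\qquad
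 \Gamma_{d,k}(x)=\frac{(\Lambda_{d,k}-\log x)_+^{3/2}}{\sqrt k},
\]
and often drop the subscripts of $\Lambda$ and $\Gamma$.

\smallskip
\noindent\textbf{Further notation.}
We write $\vee$ and $\wedge$ for maximum and minimum. A number $q_0\in(0,1/2)$ is fixed throughout. Constants $c,C,c_i,C_i,\eps_i$ are positive and depend only on $q_0$, unless they are declared universal. The same applies to the constants in $\asymp$. Unnumbered constants may change from line to line.

\subsection{Contributions}

\subsubsection{The minimax risk curve}

Our first theorem answers the statistical question.

\begin{questionbox}
\begin{theorem}[Minimax risk curve]\label{thm:main}
There is a universal constant $C_0$ such that the following holds for $1\le k\le q_0d$ and $1\le m\le D_{d,k}$.

\smallskip
\noindent\textup{(i)} If $\kappa\le2^{k-8}$ and $m\le d\vee t$, then $\fR_{n,\delta}(d,k,m)=\infty$.

\smallskip
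\noindent\textup{(ii)} If $\kappa\ge C_02^k$ and $m\le M_{d,k}\vee t$, then
\[
 c\,\frac{\sigma^2}{\kappa}\,e^{c\,\Gamma_{d,k}(\kappa)}
 \le\fR_{n,\delta}(d,k,m)\le
 C\,\frac{\sigma^2}{\kappa}\,e^{C\,\Gamma_{d,k}(\kappa)}.
\]
The upper bound holds for all $m$ and is achieved by ordinary least squares.
\end{theorem}
\end{questionbox}

Within a constant factor in the sample size, the risk drops from infinity to $e^{\Theta(k)}$ times the parametric rate. It then descends to that rate along a $3/2$-power law in the exponent. When the ambient dimension is free, no condition on $m$ is needed.

\begin{corollary}[Unrestricted ambient dimension]\label{cor:unrestricted}
Let $k,m\ge1$, and let $\fR^\infty$ be the supremum of $\fR_{n,\delta}(d,k,m)$ over all $d$ with $m\le D_{d,k}$. If $\kappa\le2^{k-8}$, then $\fR^\infty=\infty$. If $\kappa\ge C_02^k$, then the bounds of Theorem~\ref{thm:main}\textup{(ii)} hold for $\fR^\infty$, with universal constants and with $2k$ in place of $\Lambda_{d,k}$.
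\end{corollary}

\subsubsection{A robust Schwartz--Zippel inequality}

A nonzero element of $\cP_{d,k}$ is nonzero on at least a $2^{-k}$ fraction of the cube. We show that on exactly this fraction it is comparable to its norm.

\begin{questionbox}
\begin{theorem}[Robust Schwartz--Zippel]\label{thm:SZ}
For all $d,k\ge0$ and all $h\in\cP_{d,k}$,
\[
 \Pp\big(|h|\ge12000^{-k}\|h\|_2\big)\ge2^{-k}.
\]
\end{theorem}
\end{questionbox}

Subcubes show that $2^{-k}$ cannot be increased. The example above shows that the level must decay exponentially in $k$. Two consequences are immediate.

\begin{corollary}[Extrapolation and stable decoding]\label{cor:remez}
For every set $E$ and every $h\in\cP_{d,k}$,
\[
 \E[h^2\1_{E^c}]\ge12000^{-2k}\big(2^{-k}-\mu_d(E)\big)\,\E[h^2].
\]
If $h_1,h_2\in\cP_{d,k}$ and a function $y$ satisfy $\Pp(|h_i-y|>\eps)<2^{-k-1}$ for $i=1,2$, then $\|h_1-h_2\|_2\le2\cdot12000^k\eps$.
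\end{corollary}

The second statement follows by applying the theorem to $h_1-h_2$. It says that real Reed--Muller codes can be decoded stably, with a constant independent of $d$, up to half their minimum distance.

\subsubsection{An uncertainty principle with optimal leakage}

The next theorem answers the geometric question.

\begin{questionbox}
\begin{theorem}[Optimal leakage]\label{thm:leak}
Let $1\le k\le q_0d$ and $0<p\le2^{-k-1}$.

\smallskip
\noindent\textup{(i)} If $\mu_d(E)\le p$, then every $h\in\cP_{d,k}$ satisfies
\[
 \E[h^2\1_{E^c}]\ge c\,e^{-C\,\Gamma_{d,k}(1/p)}\,\E[h^2].
\]
\textup{(ii)} There are a set $E$ with $\mu_d(E)\le p$ and a subspace $W\subseteq\cP_{d,k}$ of dimension $M_{d,k}$ such that every $h\in W$ satisfies
\[
 \E[h^2\1_{E^c}]\le C\,e^{-c\,\Gamma_{d,k}(1/p)}\,\E[h^2].
\]
\end{theorem}
\end{questionbox}

Weinberger proved that his $O(k^{1/3})$ remainder is needed for one leakage level in very large dimensions. He asked whether it is needed for other leakage levels and for the regression threshold \cite[Section 2.6]{Wei26}. We obtain a positive answer for all small leakages and all large benchmarks, in every dimension $d\ge k/q_0$. We also obtain the dependence on these parameters.

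\begin{corollary}[Exact order of the remainders]\label{cor:remainder}
There is $A_0=A_0(q_0)$ such that, if $k\le q_0d$, $A_0\le A\le e^{ck}$ and $1\le m\le M_{d,k}$, then
\[
 \Lambda_{d,k}-\log\frac{\Npar(d,k,m,A,\delta)}{m+t}
 \ \asymp\ k^{1/3}(\log A)^{2/3}\ \asymp\
 \Lambda_{d,k}+\log p_{1/A}(d,k,m).
\]
\end{corollary}

\subsection{Related work}

\noindent\textbf{Minimax regression and random least squares.}
The closest work is \cite{Wei26}, from which we take the problem, the clipping argument and the rare-set lower bound. Like that paper, we use the exact quantile formula of El Hanchi, Maddison and Erdogdu \cite{EHE24}. Our covariance bounds combine Mendelson's small-ball method \cite{Men14} with a potential that is updated one sample at a time, in the spirit of Srivastava and Vershynin \cite{SV13}.

\smallskip
\noindent\textbf{Anticoncentration and Remez inequalities.}
The cube form of the Schwartz--Zippel lemma appears in \cite{NS94}. Hypercontractivity shows that $|h|$ is a constant fraction of $\|h\|_2$ with probability $e^{-O(k)}$ \cite[Chapter 9]{OD14}. By the example above, no statement at that level can reach probability $2^{-k}$. For linear forms, Hollom and Portier found the exact probabilities at all levels \cite{HP23}.

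The invariance principle \cite{MOO10} transfers the Carbery--Wright inequality \cite{CW01} to polynomials with small influences. Kalavasis, Zadik and Zampetakis use it to extrapolate from subsets of the cube under an influence assumption \cite{KZZ24}. Corollary~\ref{cor:remez} needs no such assumption when the missing set is small. Polynomial Littlewood--Offord theorems \cite{MNV16,Gre26} instead assume many disjoint monomials. The dimension-free Remez-type inequalities of \cite{BKSVZ23} concern the supremum norm on product sets.

Our induction on the degree through differences resembles Lovett's argument for Gaussian polynomials \cite{Lov10}. The weighted norm we use is a version of Bombieri's \cite{BBEM90}.

\smallskip
\noindent\textbf{Uncertainty and complex hypercontractivity.}
Polyanskiy and Samorodnitsky found the boundary $\Lambda_{d,k}$ \cite{PS19}. Weinberger sharpened their result using the moment bound of Kirshner and Samorodnitsky \cite{KS21}. The impossibility statements in these works concern sets below the critical size, whereas ours concerns sets above it. Hypercontractivity at complex times goes back to Beckner and Weissler \cite{Bec75,Wei79}. Eskenazis and Ivanisvili combined it with complex analysis to compare moments of low-degree functions \cite{EI20}. We need an estimate outside the contractive range, since only such an estimate detects the finite-dimensional exponent $\Lambda_{d,k}$.

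\smallskip
\noindent\textbf{Harmonic and polynomial tools.}
Our extremal subspaces start from a variant of the harmonic lift of \cite{Wei26}, which builds on \cite{FM19}. We then amplify the concentration with a Chebyshev polynomial.

\section{Technical overview}

\subsection{From leakage to minimax risk}

We use the following result of \cite{EHE24}, in the form recorded in \cite[Theorem 2.1]{Wei26}.

\begin{theorem}[El Hanchi--Maddison--Erdogdu]\label{thm:EHE}
Let $G\sim N(0,I_m)$ be independent of the inputs. Put $Z_{n,V}=(\sigma^2/n)\,G^\top\hSigma^{-1}G$, with $Z_{n,V}=\infty$ when $\hSigma$ is singular. Then $\mathcal R^*_{n,\delta}(V)=Q_{1-\delta}(Z_{n,V})$, and least squares attains this value.
\end{theorem}

A model with leakage $\rho$ outside a set of measure about $1/\kappa$ has empirical eigenvalues of order $\rho$, and hence risk at least of order $\sigma^2/(\kappa\rho)$. Conversely, lower bounds on leakage give lower bounds on the eigenvalues. Near $\kappa=e^\Lambda$, clipping suffices for this. Near $\kappa=2^k$ we cannot afford any loss in the sample size, so we first reduce the effective dimension with a log-determinant potential.

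\subsection{Anticoncentration via perfect matchings}

The usual proof of the Schwartz--Zippel lemma pairs $x_i=1$ with $x_i=-1$. The difference of the two restrictions has lower degree, and the pairing costs a factor two in probability. When all influences are small, this difference has a tiny norm.

We instead restrict about a $1/k$ fraction of the coordinates. If no coordinate is influential, every restriction is far from at least half of the others. Hall's theorem then matches \emph{every} restriction with a distant one. The cost is again exactly a factor two in probability, and now only a constant factor in norm.

\subsection{Leakage via complex time}

Let $\cN\chi_A=|A|\chi_A$. The operator $e^{-\tau\cN}$ is the noise operator, and $e^{-i\phi\cN}$ is unitary. If $E$ has measure $e^{-\Lambda+\Delta}$, we show that the unitary evolution carries mass out of $E$ after time about $\sqrt{\Delta/k}$. On the other hand, $\ip{h\1_E}{e^{-w(\cN-k)}h}$ is a polynomial in $e^w$, and it is close to one at $w=0$. Negligible leakage would make this polynomial too small on an arc near that point, contradicting subharmonicity. The exponent $\Delta^{3/2}/\sqrt k$ is the product of $\Delta$ and the escape time.

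For the converse, we spend degree $j\asymp\Delta$ on a Chebyshev factor. At relative distance $j/k$ beyond its interval, this factor has size $\exp\Theta(j^{3/2}/\sqrt k)$.

\subsection{Limitations and open questions}

\noindent\textbf{Constants.} We determine the order of the exponents in Theorems~\ref{thm:main} and~\ref{thm:leak}, but not their leading constants. We have not optimized the number $12000$. Corollary~\ref{cor:remainder} does not cover small $A$.

\smallskip
\noindent\textbf{Parameter ranges.} On a fixed cube, our lower bounds restrict $m$. Theorems~\ref{thm:main} and~\ref{thm:leak} also keep $k/d$ away from $1/2$. Theorem~\ref{thm:SZ} and the risk bound \eqref{eq:crude} below have neither restriction.

\section{A robust Schwartz--Zippel inequality}\label{sec:SZ}

On $\cP_{d,k}$ we use the Euclidean norm
\[
 [h]_k^2=\sum_{|A|\le k}\binom k{|A|}^{-1}\widehat h(A)^2.
\]
It satisfies $[h]_k\ge2^{-k/2}\|h\|_2$. The weights are chosen so that a difference of restrictions loses only a constant factor, whatever the distribution of $h$ over the degrees.

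\subsection{A small-ball estimate}

The following lemma is a standard Fourier argument in the style of Hal\'asz \cite{Hal77}. We include it to fix the constants.

\begin{lemma}[Spread sums]\label{lem:spread}
Let $u_i$ be vectors in a Euclidean space, with $s^2=\sum_i\|u_i\|^2>0$ and $\max_i\|u_i\|\le s/20$. For independent uniform signs $\sigma_i$ and every vector $z$,
\[
 \Pp\Big(\Big\|\sum_i\sigma_iu_i-z\Big\|\le s/10\Big)\le1/4.
\]
\end{lemma}

\begin{proof}
Normalize $s=1$, discard zero vectors, and put $w_i=\|u_i\|^2\le1/400$. Let $\xi$ be a standard Gaussian vector and $g$ a standard Gaussian variable. We have $e^{-50\|y\|^2}=\E e^{10\mathrm i\ip y\xi}$. By Markov's and H\"older's inequalities, the probability is at most
\[
 e^{1/2}\,\E\prod_i|\cos(10\ip{u_i}\xi)|
 \le e^{1/2}\prod_i\Big(\E|\cos(10\sqrt{w_i}\,g)|^{1/w_i}\Big)^{w_i}.
\]
If $|g|\le\pi$, then $10\sqrt{w_i}\,|g|\le\pi/2$, so $|\cos(10\sqrt{w_i}\,g)|^{1/w_i}\le e^{-50g^2}$. Each expectation on the right is thus at most $101^{-1/2}+\Pp(|g|>\pi)\le0.11$. Finally, $0.11\,e^{1/2}<1/4$.
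\end{proof}

\subsection{Matching the restrictions}

For $T\subseteq[d]$ and $\sigma\in\{-1,1\}^T$, let $h_\sigma$ be the function of the remaining coordinates obtained by setting $x_T=\sigma$. Then
\[
 h_\sigma=\sum_{A\subseteq T}\chi_A(\sigma)u_A,\qquad u_A=\sum_{B\subseteq T^c}\widehat h(A\cup B)\chi_B.
\]
If $h\in\cP_{d,k}$ and $A\neq\varnothing$, then $u_A$ has degree at most $k-1$. So does every difference $h_\sigma-h_{\sigma'}$.

\begin{lemma}[Distant matching]\label{lem:match}
Let $k\ge1$ and $0\ne h\in\cP_{d,k}$. Suppose that $v^2:=[h]_k^2-\widehat h(\varnothing)^2$ is at least $[h]_k^2/5$. Then there are $T\subseteq[d]$ and a permutation $\pi$ of $\{-1,1\}^T$ such that
\[
 [h_\sigma-h_{\pi(\sigma)}]_{k-1}\ge[h]_k/4000\qquad\text{for every }\sigma.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choosing the coordinates.}
For a given $T$, put
\[
 s^2=\sum_{|A|=1}[u_A]_{k-1}^2,\qquad r^2=\sum_{|A|\ge2}[u_A]_{k-1}^2.
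\]
Let $\eps=1/4000$, and include each coordinate in $T$ independently with probability $\eps/k$. If a character of degree $j$ meets $T$ in exactly $l\ge1$ coordinates, its squared coefficient receives weight $\binom{k-1}{j-l}^{-1}$. Since $\binom kj\binom jl=\binom kl\binom{k-l}{j-l}$, the probability of this event times the weight equals
\[
 \binom kj^{-1}\cdot\binom kl\Big(\frac\eps k\Big)^l\Big(1-\frac\eps k\Big)^{j-l}\,
 \frac{\binom{k-l}{j-l}}{\binom{k-1}{j-l}}.
\]
For $l=1$, the factor after $\binom kj^{-1}$ is at least $\eps(1-\eps)$. For $l\ge2$, it is at most $\eps^l/l!$, and these bounds sum to at most $\eps^2$. Hence
\[
 \E[s^2-1600r^2]\ge(\eps-1601\eps^2)v^2\ge\frac{v^2}{8000}\ge\frac{[h]_k^2}{40000}.
\]
We fix a set $T$ with $s\ge[h]_k/200$ and $r\le s/40$. It suffices to find a matching at distance $s/20$.

\emph{Step 2: an influential coordinate.}
Suppose that $[u_{\{i\}}]_{k-1}>s/20$ for some $i\in T$. Replace $T$ by $\{i\}$ and let $\pi$ be the sign flip. The difference of the two restrictions is $\pm2\sum_{B\not\ni i}\widehat h(B\cup\{i\})\chi_B$. This expansion contains that of $\pm2u_{\{i\}}$, so its norm exceeds $s/10$.

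\emph{Step 3: no influential coordinate.}
Otherwise, write $h_\sigma=u_\varnothing+L(\sigma)+R(\sigma)$ with $L(\sigma)=\sum_{i\in T}\sigma_iu_{\{i\}}$. Then $\E_\sigma[R(\sigma)]_{k-1}^2=r^2$. Fix $\sigma$ and put $z=L(\sigma)+R(\sigma)$. If $[h_{\sigma'}-h_\sigma]_{k-1}<s/20$, then
\[
 [R(\sigma')]_{k-1}>s/20\qquad\text{or}\qquad[L(\sigma')-z]_{k-1}\le s/10.
\]
For uniform $\sigma'$, the first event has probability at most $400r^2/s^2\le1/4$. The second has probability at most $1/4$ by Lemma~\ref{lem:spread}.

Take two copies of $\{-1,1\}^T$, and join $\sigma$ to $\sigma'$ when $[h_{\sigma'}-h_\sigma]_{k-1}\ge s/20$. Every vertex is adjacent to at least half of the opposite side. Thus a nonempty set containing at most half of one side has at least as many neighbors as elements, and any larger set is adjacent to the whole opposite side. Hall's theorem gives a perfect matching, which defines $\pi$.
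\end{proof}

\subsection{Proof of Theorem~\ref{thm:SZ}}

\begin{proof}
Since $8000\sqrt2<12000$, it suffices to prove
\begin{equation}\label{eq:SZind}
 \Pp\big(|h|\ge8000^{-k}[h]_k\big)\ge2^{-k}.
\end{equation}
We use induction on $k$, for all $d$ at once. The cases $k=0$ and $h=0$ are trivial. Let $k\ge1$, put $\vartheta=8000^{-k}[h]_k$, and define $v$ as in Lemma~\ref{lem:match}.

\emph{Case (i): $v^2<[h]_k^2/5$.}
We may assume that $a=\widehat h(\varnothing)$ is positive. Then $a^2>4v^2$ and $a/2>[h]_k/\sqrt5\ge\vartheta$. Since $\binom kj\le2^{k-1}$, we have $\Var h\le2^{k-1}v^2\le2^{k-1}a^2/4$. Cantelli's inequality gives
\[
 \Pp(h\ge a/2)\ge\frac{a^2/4}{a^2/4+\Var h}\ge\frac1{1+2^{k-1}}\ge2^{-k}.
\]

\emph{Case (ii): $v^2\ge[h]_k^2/5$.}
Take $T$ and $\pi$ from Lemma~\ref{lem:match}. For each $\sigma$, the induction hypothesis gives $|h_\sigma-h_{\pi(\sigma)}|\ge8000^{-(k-1)}[h]_k/4000=2\vartheta$ with probability at least $2^{1-k}$. Therefore
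\[
 \Pp(|h_\sigma|\ge\vartheta)+\Pp(|h_{\pi(\sigma)}|\ge\vartheta)\ge2^{1-k}.
\]
As $\pi$ is a permutation, the average of the left side over $\sigma$ is $2\,\Pp(|h|\ge\vartheta)$. This proves \eqref{eq:SZind}.
\end{proof}

\section{From complex-time noise to leakage}\label{sec:complex}

In this section operators act on complex-valued functions, and $\1_E$ also denotes multiplication by the indicator. We write $\|T\|$ for the operator norm on $L_2$. For $0<\eta<1/2$, we write $\|T\|_{(\eta)}$ for the norm from $L_{2/(1+2\eta)}$ to its dual $L_{2/(1-2\eta)}$.

\subsection{Escape from a small set}

We begin with one coordinate. Put $K=1/\Psi'(q_0)$.

\begin{lemma}[Two-point estimate]\label{lem:twopoint}
There are constants $c_1,C_1$ and $\tau_0\le1\wedge\frac1{4K}$ with the following property. Let $0<\tau\le\tau_0$, $|\phi|\le\tau_0$ and $\tau/5\le\eta\le K\tau$. Then $\lambda=1+C_1\tau^2-c_1\phi^2$ lies in $[1/2,5/4]$, and on $\{-1,1\}$,
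\[
 \log\big\|e^{-(\tau+i\phi)\cN}\big\|_{(\eta)}\le\max_{0\le u\le1/2}\big\{2\eta\lambda\Psi(u)-\tau u\big\}.
\]
\end{lemma}

The proof computes the singular values of a $2\times2$ matrix; see Appendix~\ref{app:twopoint}. The term $-c_1\phi^2$ in $\lambda$ is the source of the decay in the next result.

\begin{proposition}[Complex-time small-set expansion]\label{prop:escape}
Let $1\le k\le q_0d$, $\Delta\ge0$ and $\mu_d(E)\le e^{-\Lambda+\Delta}$. For $0<\tau\le\tau_0$ and $|\phi|\le\tau_0$,
\[
 \big\|\1_E\,e^{-(\tau+i\phi)(\cN-k)}\,\1_E\big\|
 \le\exp\big\{C_2\tau(\Delta+k\tau^2)-c_2k\tau\phi^2\big\}.
\]
\end{proposition}

\begin{proof}
Put $q=k/d$ and $\eta=\tau/(2\lambda\Psi'(q))$. Since $\Psi'(q_0)\le\Psi'(q)\le2$, we have $\tau/5\le\eta\le K\tau$. By concavity, the maximum in Lemma~\ref{lem:twopoint} is attained at $u=q$.

Norms from $L_a$ to $L_b$ with $a\le b$ tensorize, by Minkowski's inequality \cite[Lemma 2]{Bec75}. Hence, on $\{-1,1\}^d$,
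\[
 \log\big\|e^{-(\tau+i\phi)(\cN-k)}\big\|_{(\eta)}\le\tau k+d\big(2\eta\lambda\Psi(q)-\tau q\big)=2\eta\lambda\Lambda.
\]
H\"older's inequality, applied on both sides, gives $\|\1_ET\1_E\|\le\mu_d(E)^{2\eta}\|T\|_{(\eta)}$ for every $T$. The logarithm of the norm in the statement is therefore at most
\[
 2\eta\big(\Delta+(\lambda-1)\Lambda\big)=2\eta\big(\Delta+C_1\tau^2\Lambda-c_1\phi^2\Lambda\big).
\]
It remains to use $\eta\asymp\tau$ and $k\le\Lambda\le2k$.
\end{proof}

\subsection{From escape to leakage}

\begin{proposition}[Leakage above the critical size]\label{prop:jensen}
There are constants $\eps_0,C_3$ such that, if $1\le k\le q_0d$, $k^{1/3}\le\Delta\le\eps_0k$ and $\mu_d(E)\le e^{-\Lambda+\Delta}$, then
\[
 \E[h^2\1_{E^c}]\ge\exp\{-C_3\Delta^{3/2}/\sqrt k\}\,\E[h^2]\qquad(h\in\cP_{d,k}).
\]
\end{proposition}

\begin{proof}
Normalize $\|h\|_2=1$ and put $\rho=\E[h^2\1_{E^c}]$. We may assume $\rho\le1/2$. Set
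\[
 \tau=\sqrt{\Delta/k},\qquad H=k\tau^3=\tau\Delta=\Delta^{3/2}/\sqrt k\ge1.
\]
Fix $L\ge1$ such that $c_2L^2\ge10L(5C_2+1)+1$. Let $\eps_0=(\tau_0/2L)^2$, so that $2L\tau\le\tau_0$.

\emph{Step 1: an auxiliary polynomial.}
Let $h^{=j}$ be the part of $h$ of degree exactly $j$, and define
\[
 P(\zeta)=\sum_{j=0}^k\zeta^{k-j}\,\E[h\1_E\,h^{=j}].
\]
Then $P(e^w)=\E[h\1_E\cdot e^{-w(\cN-k)}h]$ and $P(1)=1-\rho\ge1/2$.

\emph{Step 2: bounds on the circle $|\zeta|=e^\tau$.}
Since $e^{-i\phi(\cN-k)}$ is unitary, Proposition~\ref{prop:escape} gives, for every real $\phi$,
\[
 \big\|\1_Ee^{-(\tau+i\phi)(\cN-k)}\big\|
 =\big\|\1_Ee^{-2\tau(\cN-k)}\1_E\big\|^{1/2}\le e^{5C_2H}.
\]
Thus $|P(e^{\tau+i\phi})|\le e^{5C_2H}$ for all $\phi$.

Now let $L\tau\le|\phi|\le2L\tau$, and split the function on which the operator acts as $h=h\1_E+h\1_{E^c}$. Proposition~\ref{prop:escape} bounds the first contribution by $e^{2C_2H-c_2L^2H}$. The last display bounds the second by $e^{5C_2H}\sqrt\rho$. On these two arcs we therefore have
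\[
 |P(e^{\tau+i\phi})|\le e^{5C_2H}\beta,\qquad\beta=1\wedge\big(e^{-c_2L^2H}+\sqrt\rho\big).
\]

\emph{Step 3: subharmonicity.}
The Poisson inequality at the point $1$ of the disc $|\zeta|<e^\tau$ reads
\[
 \log|P(1)|\le\int_{-\pi}^{\pi}\log|P(e^{\tau+i\phi})|\,\frac{\sinh\tau}{\cosh\tau-\cos\phi}\,\frac{d\phi}{2\pi}.
\]
The two arcs have total angle $2L\tau$. On them, $\cosh\tau-\cos\phi\le\tau^2+\phi^2/2\le3L^2\tau^2$. Their harmonic measure is thus at least $1/(3\pi L)\ge1/(10L)$, and
\[
 -H\le-\log2\le5C_2H+\frac{\log\beta}{10L}.
\]
Hence $\beta\ge e^{-10L(5C_2+1)H}$. By the choice of $L$, the term $e^{-c_2L^2H}$ is less than half of this lower bound. So $\sqrt\rho\ge\frac12e^{-10L(5C_2+1)H}$, and the claim follows because $H\ge1$.
\end{proof}

\section{A subspace with exponentially small leakage}\label{sec:construction}

Put $s_*=2\sqrt{k(d-k)}$, so that $\Lambda=dI(s_*/d)$. We first find many directions whose energy has mean coordinate sum close to $s_*$. Only this first moment is needed for the amplification.

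\subsection{Many directions with a large mean}

\begin{lemma}[Harmonic windows]\label{lem:window}
Let $k\le d/2$, and let $j$ be an integer with $1\le k^{1/3}\le j\le k/32$. There is a subspace $W_0\subseteq\cP_{d,k-j}$ of dimension at least $\binom dj$ such that
\[
 \E[S_d\,h^2]\ge(1-8j/k)\,s_*\,\E[h^2]\qquad(h\in W_0).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: invariant chains.}
Let $U\chi_A=\sum_{i\notin A}\chi_{A\cup\{i\}}$. Multiplication by $S_d$ equals $U+U^*$, and $U^*U-UU^*=d-2\cN$. Let $\mathcal H_r$ be the kernel of $U^*$ among homogeneous functions of degree $r$. Its dimension is at least $\binom dr-\binom d{r-1}$. For $f\in\mathcal H_r$, the commutation relation gives by induction
\begin{equation}\label{eq:chain}
 U^*U^{i+1}f=(i+1)(d-2r-i)\,U^if.
\end{equation}
Choose an orthogonal basis of each of $\mathcal H_0,\dots,\mathcal H_j$. This gives at least $\binom dj$ functions $f$.

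By \eqref{eq:chain}, each space $\operatorname{span}\{U^if:i\ge0\}$ is invariant under $S_d$. These spaces are mutually orthogonal. Indeed, for $i\ge i'$, the inner product $\ip{U^if}{U^{i'}f'}=\ip f{(U^*)^iU^{i'}f'}$ vanishes if $i>i'$, and is a multiple of $\ip f{f'}$ if $i=i'$. It therefore suffices to find one suitable unit vector in each space and to take the span of these vectors.

\emph{Step 2: a sine window.}
Fix a basis function $f\in\mathcal H_r$. For $r\le l\le d-r$, let $e_l$ be the normalization of $U^{l-r}f$, which is homogeneous of degree $l$. By \eqref{eq:chain}, the matrix of $S_d$ in this basis is tridiagonal with zero diagonal, and
\[
 \ip{e_{l+1}}{S_de_l}=\sqrt{(l-r+1)(d-l-r)}.
\]
For $k-2j<l<k-j$, this entry is at least $\sqrt{(k-3j)(d-k)}\ge(1-3j/k)s_*/2$.

Let $h$ be the normalization of $\sum_{i=1}^j\sin\big(\frac{\pi i}{j+1}\big)e_{k-2j+i}$. Its coefficients are positive and form the top eigenvector of the path on $j$ vertices, whose eigenvalue is $2\cos\frac\pi{j+1}$. Hence
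\[
 \E[S_d\,h^2]\ge(1-3j/k)\,s_*\cos\frac\pi{j+1}.
\]
Finally, $1-\cos\frac\pi{j+1}\le5/j^2\le5j/k$, because $j^3\ge k$.
\end{proof}

\subsection{Amplifying the concentration}

\begin{proposition}[Chebyshev amplification]\label{prop:amplify}
Let $1\le k\le q_0d$, and let $j$ be an integer with $k^{1/3}\le j\le k/32$. There are a subspace $W\subseteq\cP_{d,k}$ of dimension at least $\binom dj$ and a union $E$ of two antipodal Hamming balls such that
\[
 \mu_d(E)\le e^{-\Lambda+C_4j},\qquad
 \E[f^2\1_{E^c}]\le e^{-2j^{3/2}/\sqrt k}\,\E[f^2]\quad(f\in W).
\]
\end{proposition}

\begin{proof}
Put $u=(1-16j/k)s_*$, $E=\{|S_d|\ge u\}$ and $W=\{T_j(S_d/u)\,h:h\in W_0\}$, with $W_0$ from Lemma~\ref{lem:window}.

\emph{Step 1: the leakage.}
Let $f=T_j(S_d/u)\,h$ with $h\in W_0$ and $\|h\|_2=1$. Since $|T_j|\le1$ on $[-1,1]$, we have $\E[f^2\1_{E^c}]\le1$. The function $\psi(s)=T_j(1\vee(s/u))^2-1$ is convex and nondecreasing, and it lies below $T_j(s/u)^2$. The mean of $S_d/u$ under the probability measure $h^2\,d\mu_d$ is at least $1+8j/k$. Jensen's inequality gives
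\[
 \E[f^2]\ge T_j(1+8j/k)^2-1\ge\sinh^2\big(j\sqrt{8j/k}\big)\ge e^{2j^{3/2}/\sqrt k}.
\]
Here we used $T_j(\cosh x)=\cosh jx$, then $\cosh\sqrt y\le1+y$ for $y\le1$, and finally $\sinh2x\ge e^x$ for $x\ge1$. This proves the leakage bound. It also shows that $h\mapsto f$ is injective, so $\dim W=\dim W_0$.

\emph{Step 2: the measure.}
The Chernoff bound gives $\mu_d(E)\le2e^{-dI(u/d)}$. Since $s_*/d\le2\sqrt{q_0(1-q_0)}<1$, convexity of $I$ yields
\[
 \Lambda-dI(u/d)\le(s_*-u)\artanh(s_*/d)\le C\,\frac jk\,\frac{s_*^2}d\le4Cj.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:leak}}

\begin{proof}
\emph{Part (i).}
Put $\Delta=k^{1/3}\vee(\Lambda+\log p)$, so that $\Delta^{3/2}/\sqrt k=1\vee\Gamma(1/p)$. If $\Delta\le\eps_0k$, apply Proposition~\ref{prop:jensen}. Otherwise $k\le\eps_0^{-3/2}\Delta^{3/2}/\sqrt k$, and Corollary~\ref{cor:remez} bounds the leakage below by $12000^{-2k}2^{-k-1}\ge e^{-21k}$. The claim follows in both cases.

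\emph{Part (ii).}
Put $\Delta=(\Lambda+\log p)_+\le2k$ and $j=\lfloor\Delta/(64\vee C_4)\rfloor\le k/32$. If $j\ge k^{1/3}$, then $j\asymp\Delta$ and $\binom dj\ge M_{d,k}$. Proposition~\ref{prop:amplify} then gives a set of measure at most $e^{-\Lambda+\Delta}=p$ and the required leakage. If $j<k^{1/3}$, then $\Gamma(1/p)\le C$, and we may take $E=\varnothing$ and any $W$ of dimension $M_{d,k}$.
\end{proof}

\section{Empirical eigenvalues and the risk theorem}\label{sec:stat}

In the next two lemmas, $\Phi$ is any random vector in $\R^m$ with $\E[\Phi\Phi^\top]=I_m$. We write $\Phi_1,\dots,\Phi_n$ for independent copies and $\hSigma$ for their empirical covariance. The constants in these lemmas are universal, and $t\ge1$ is arbitrary.

\subsection{Lower bounds on the empirical covariance}

The first lemma is the clipping argument of \cite[Proposition 3.4]{Wei26}. We localize it to an ellipsoid and track the retained energy.

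\begin{lemma}[Localized clipping]\label{lem:clip}
Let $Q\succ0$, and let $\mathcal B\subseteq\{v:v^\top Q^{-1}v\le1\}$. Suppose that $\E[\ip v\Phi^2\wedge B]\ge\alpha>0$ for all $v\in\mathcal B$. There is a universal $C_5\ge1$ such that, if
\[
 n\ge C_5\Big(\frac{B\tr Q}{\alpha^2}+\frac{Bt}\alpha\Big),
\]
then with probability at least $1-e^{-t}$ we have $v^\top\hSigma v\ge\alpha/2$ for all $v\in\mathcal B$.
\end{lemma}

\begin{proof}
For $v\in\mathcal B$, let $g_v=c_v(\ip v\Phi^2\wedge B)$, where $c_v\in(0,1]$ is chosen so that $\E g_v=\alpha$. Then $0\le g_v\le B$ and $\Var g_v\le B\alpha$. Put $Z=\sup_v(\alpha-\E_ng_v)_+$, where $\E_n$ is the empirical mean.

The map $y\mapsto y^2\wedge B$ is $2\sqrt B$-Lipschitz and vanishes at zero. We symmetrize, drop the factors $c_v\le1$, and apply contraction (Appendix~\ref{app:tools}). With independent uniform signs $\sigma_i$, this gives
\[
 \E Z\le8\sqrt B\ \E\Big\|Q^{1/2}\frac1n\sum_i\sigma_i\Phi_i\Big\|_2\le8\sqrt{\frac{B\tr Q}n}.
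\]
Bousquet's inequality for the functions $(\alpha-g_v)/B$ shows that, with probability at least $1-e^{-t}$,
\[
 Z\le\E Z+\sqrt{\frac{2Bt(\alpha+2\E Z)}n}+\frac{Bt}{3n}.
\]
The right side is at most $\alpha/2$ if $C_5$ is large. Since $v^\top\hSigma v\ge\E_ng_v\ge\alpha-Z$, the lemma follows.
\end{proof}

Applying this lemma directly to Theorem~\ref{thm:SZ} would require $12000^{2k}4^km$ samples. The next lemma moves the dependence on the level from the sample size to the eigenvalue.

\begin{lemma}[Small-ball bound at the optimal sample size]\label{lem:smallball}
Let $\vartheta,p\in(0,1]$, and suppose that $\Pp(|\ip v\Phi|\ge\vartheta)\ge p$ for all unit vectors $v$. There are universal $c_6,C_6$ such that
\[
 n\ge C_6(m+t)/p\quad\Longrightarrow\quad\Pp\big(\hSigma\succeq c_6\vartheta^8p^6I_m\big)\ge1-e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $n_0=\lfloor n/2\rfloor$, and take $C_6$ so large that $n_0p\ge32C_5(m+t+1)$. Put
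\[
 R=\frac{16C_5}{\vartheta^4p^3},\qquad b=\frac{n_0}8,\qquad a=\frac b{R^2},\qquad r_0=\frac{\vartheta^2p^2n_0}{32C_5}.
\]

\emph{Step 1: reducing the effective dimension.}
Let $A_i=\sum_{l\le i}\Phi_l\Phi_l^\top$, and define
\[
 \Xi_i=\log\det(A_i+b)-\log\det(A_i+a)\ge0.
\]
Then $\Xi_0=2m\log R$, and
\begin{equation}\label{eq:drop}
 \Xi_i-\Xi_{i+1}=\log\frac{1+\Phi_{i+1}^\top(A_i+a)^{-1}\Phi_{i+1}}{1+\Phi_{i+1}^\top(A_i+b)^{-1}\Phi_{i+1}}\ge0.
\end{equation}
Call time $i$ \emph{open} if $a\tr(A_i+a)^{-1}>r_0$, and condition on the past at such a time. Let $v_j$ be orthonormal eigenvectors of $(A_i+a)^{-1}$, and let $w_j$ be the eigenvalues divided by their sum. The variable
\[
 Y=\sum_jw_j\1\{|\ip{v_j}{\Phi_{i+1}}|\ge\vartheta\}
\]
lies in $[0,1]$ and has mean at least $p$. So $Y\ge p/2$ with probability at least $p/2$. In that case the numerator in \eqref{eq:drop} is at least $\vartheta^2pr_0/(2a)=2R$. The denominator is at most $2$ unless $\|\Phi_{i+1}\|_2^2>b$, which has probability at most $m/b\le p/4$.

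Thus, at an open time, the potential drops by at least $\log R$ with conditional probability at least $p/4$. There can be at most $2m$ such drops. If time $n_0$ is open, then so were all earlier times. Hence
\[
 \Pp(n_0\text{ is open})\le\Pp\big(\operatorname{Bin}(n_0,p/4)\le2m\big)\le e^{-n_0p/32}\le e^{-t-1}.
\]

\emph{Step 2: the remaining directions.}
Condition on the first $n_0$ samples, and suppose that time $n_0$ is not open. Let $\mathcal B$ be the set of unit vectors with $v^\top A_{n_0}v\le a$. It lies in the ellipsoid given by $Q=2a(A_{n_0}+a)^{-1}$, and $\tr Q\le2r_0$.

Apply Lemma~\ref{lem:clip} to the next $n_0$ samples, with $B=\vartheta^2$, $\alpha=\vartheta^2p$ and $t+1$ in place of $t$. Its hypothesis holds because $n_0\ge n_0/16+C_5(t+1)/p$. With probability at least $1-e^{-t-1}$, every $v\in\mathcal B$ then satisfies $v^\top A_nv\ge n_0\vartheta^2p/2$. Every other unit vector satisfies $v^\top A_nv>a=n_0\vartheta^8p^6/(2048C_5^2)$. The total failure probability is at most $2e^{-t-1}\le e^{-t}$.
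\end{proof}

\subsection{Rare sets force a large risk}

We return to a model $V\subseteq\cP_{d,k}$, with $t=\log(1/\delta)$. The following is a variant of the rare-set argument of \cite[Section 6]{Wei26}, with explicit dependence on the leakage.

\begin{lemma}[Risk from leakage]\label{lem:rare}
Let $\mu_d(E)\le1/(64\kappa)$. Assume one of the following:
\begin{itemize}
\item[\textup{(a)}] $m>t$, and every nonzero $h\in V$ has leakage at most $\rho$ outside $E$;
\item[\textup{(b)}] $m\le t$, $\mu_d(E)\le1/2$, and some nonzero $h\in V$ has leakage at most $\rho$ outside $E$.
\end{itemize}
Then $\mathcal R^*_{n,\delta}(V)\ge2^{-19}\sigma^2/(\kappa\rho)$. In particular, the risk is infinite if $\rho=0$.
\end{lemma}

\begin{proof}
It suffices to treat $\rho>0$. By Theorem~\ref{thm:EHE}, we must show that $Z_{n,V}$ is at least the stated bound with probability greater than $\delta$. For nonsingular $\hSigma$ and $w\ne0$, the Cauchy--Schwarz inequality gives
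\begin{equation}\label{eq:CS}
 G^\top\hSigma^{-1}G\ge\frac{\ip Gw^2}{w^\top\hSigma w}.
\end{equation}
Singular designs give $Z_{n,V}=\infty$ and need no further attention.

\emph{Case (a).}
Let $N_E$ count the inputs in $E$, and let $\hSigma_{E^c}$ be the contribution of the other inputs to $\hSigma$. Then $\E N_E\le m/32$ and $\E\tr\hSigma_{E^c}\le m\rho$. With probability at least $7/8$, both $N_E\le m/2$ and $\tr\hSigma_{E^c}\le16m\rho$ hold.

On this event, let $w$ be the projection of $G$ onto the orthogonal complement of $\{\Phi(X_i):X_i\in E\}$. This complement has dimension $r\ge m/2$. Conditionally on the inputs, $w^\top\hSigma w=w^\top\hSigma_{E^c}w$ exceeds $256m\rho$ with probability at most $1/16$. Also, $\ip Gw=\|w\|_2^2$ is below $r/16$ with probability at most $0.4$, by \eqref{eq:gauss}. With probability greater than $1/4$, the right side of \eqref{eq:CS} is therefore at least $2^{-18}m/\rho\ge2^{-19}(m+t)/\rho$.

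\emph{Case (b).}
Let $w$ be the unit coefficient vector of $h$. Since $n\mu_d(E)\le t/32$, the sample misses $E$ with probability at least $e^{-2n\mu_d(E)}\ge e^{-t/16}$. Conditionally on this, $w^\top\hSigma w$ has mean at most $2\rho$. It is thus at most $16\rho$ with conditional probability at least $7/8\ge e^{-t/8}$. Independently, $\ip Gw^2\ge t/64$ with probability at least $e^{-t/4}$, by \eqref{eq:gauss}. With probability greater than $e^{-t}$, the right side of \eqref{eq:CS} is at least $2^{-10}t/\rho\ge2^{-11}(m+t)/\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Step 1: a bound for all $d$ and $k$.}
If $\hSigma\succeq\gamma I_m$ with probability at least $1-\delta/2$, then Theorem~\ref{thm:EHE} and \eqref{eq:gauss} give
\begin{equation}\label{eq:ols}
 \mathcal R^*_{n,\delta}(V)\le\frac{4\sigma^2(m+t+\log2)}{n\gamma}\le\frac{6\sigma^2}{\kappa\gamma}.
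\end{equation}
By Theorem~\ref{thm:SZ}, Lemma~\ref{lem:smallball} applies to every model with $\vartheta=12000^{-k}$ and $p=2^{-k}$. We use it with $t+\log2$ in place of $t$. Put $C_0=1\vee2C_6$. Since $\vartheta^8p^6\ge e^{-80k}$, we obtain, for all $d,k,m$,
\begin{equation}\label{eq:crude}
 \kappa\ge C_02^k\quad\Longrightarrow\quad\fR_{n,\delta}(d,k,m)\le\frac6{c_6}\,e^{80k}\,\frac{\sigma^2}\kappa.
\end{equation}

\emph{Step 2: the upper bound in (ii).}
Put
\[
 \Delta=2(\Lambda-\log\kappa)_++2\log(2C_5)\,k^{1/3},\qquad H=\Delta^{3/2}/\sqrt k.
\]
Then $\Delta\ge k^{1/3}$ and $H\le C(1+\Gamma(\kappa))$. Let $\eps_1=\eps_0\wedge(4C_3)^{-2}$. If $\Delta>\eps_1k$, then $k\le\eps_1^{-3/2}H$, and \eqref{eq:crude} suffices.

Otherwise, set $B=e^{\Lambda-\Delta}$ and $\alpha=e^{-C_3H}$. For a unit $h\in\cP_{d,k}$, the set $\{h^2>B\}$ has measure at most $1/B$. Proposition~\ref{prop:jensen} thus gives $\E[h^2\wedge B]\ge\alpha$. Our choice of $\eps_1$ ensures $2C_3H\le\Delta/2$, so
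\[
 \frac B{\alpha^2}\le e^{\Lambda-\Delta/2}\le\frac\kappa{2C_5}.
\]
Lemma~\ref{lem:clip} therefore applies to the unit sphere, with $Q=I_m$ and with $t+\log2$ in place of $t$. It gives $\hSigma\succeq(\alpha/2)I_m$ with probability at least $1-\delta/2$, and \eqref{eq:ols} completes the bound.

\emph{Step 3: the lower bound in (ii).}
Apply Theorem~\ref{thm:leak}(ii) with $p=1/(64\kappa)\le2^{-k-1}$. If $m>t$, then $m\le M_{d,k}$, and we choose $V\subseteq W$. If $m\le t$, we choose any $m$-dimensional $V\subseteq\cP_{d,k}$ containing a nonzero element of $W$. Lemma~\ref{lem:rare} gives
\[
 \mathcal R^*_{n,\delta}(V)\ge c\,\frac{\sigma^2}\kappa\,e^{c\,\Gamma(64\kappa)}.
\]
It remains to note that $\Gamma(64\kappa)\ge\Gamma(\kappa)/3-C$.

\emph{Step 4: infinite risk.}
Let $\kappa\le2^{k-8}$. If $m\le t$, let $V$ contain the indicator of a subcube $E$ of codimension $k$. If $t<m\le d$, put $r=k\wedge2$ and let $E$ be a subcube of codimension $k-r$. The products of $\1_E$ with polynomials of degree at most $r$ in the free coordinates lie in $\cP_{d,k}$. They form a space of dimension $D_{d-k+r,r}\ge d$, inside which we choose $V$. In both cases $\mu_d(E)\le2^{2-k}\le1/(64\kappa)$, and Lemma~\ref{lem:rare} applies with $\rho=0$.
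\end{proof}

\begin{remark}[Larger models]
The argument of Step 4 works for any $r\le k$. It gives infinite risk whenever $m\le D_{d-k+r,r}$ and $\kappa\le2^{k-r-6}$.
\end{remark}

\subsection{Proofs of Corollaries~\ref{cor:unrestricted} and~\ref{cor:remainder}}

\begin{proof}[Proof of Corollary~\ref{cor:unrestricted}]
By Theorem~\ref{thm:EHE}, adding unused coordinates does not change the risk of a model. So $\fR_{n,\delta}(d,k,m)$ is nondecreasing in $d$. Apply Theorem~\ref{thm:main} with $q_0=1/4$ and let $d\to\infty$. Eventually $m\le d\le M_{d,k}$, and $\Lambda_{d,k}\to2k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:remainder}]
Put $y=k^{1/3}(\log A)^{2/3}$, so that $\Gamma(e^{\Lambda-\beta y})=\beta^{3/2}\log A$ for $\beta>0$. Choose a small $\beta_1$, a large $\beta_2$, and then a large $A_0$, all depending only on $q_0$. By Theorem~\ref{thm:main}(ii), within the range $\kappa\ge C_02^k$, the benchmark $A\sigma^2/\kappa$ holds if $\log\kappa\ge\Lambda-\beta_1y$ and fails if $\log\kappa\le\Lambda-\beta_2y$.

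If $\log A\le ck$ with $c$ small, then $\Lambda-2\beta_2y\ge k\log3$. Increasing $A_0$ makes $k$ and $y$ large. We may thus assume $3^k\ge(2\vee C_0)2^k$, and that some integer $n$ has $\Lambda-2\beta_2y\le\log\kappa\le\Lambda-\beta_2y$. Therefore
\[
 e^{\Lambda-2\beta_2y}\le\frac{\Npar}{m+t}\le2e^{\Lambda-\beta_1y}\le e^{\Lambda-\beta_1y/2}.
\]
With the same order of choices, the two parts of Theorem~\ref{thm:leak} give $e^{-\Lambda+\beta_1y}\le p_{1/A}(d,k,m)\le e^{-\Lambda+\beta_2y}$.
\end{proof}

\appendix

\section{The two-point estimate}\label{app:twopoint}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
Write $\ell=\log\cosh$ and $w=\tau+i\phi$. Step 2 fixes a constant $M$, and Step 3 then fixes $c_1$ and $C_1$. The constant $\tau_0$ is chosen last. We take it small enough for the conditions in the statement and for those noted below.

\emph{Step 1: reduction to a matrix.}
By duality, $\|e^{-w\cN}\|_{(\eta)}$ is the supremum of $|\E[\bar g\,e^{-w\cN}f]|$ over unit vectors $f,g$ of $L_{2/(1+2\eta)}$. By continuity, we may assume that neither function has a zero. The probability density $\omega=|f|^{2/(1+2\eta)}$ then has the form $e^{bx}/\cosh b$ for some real $b$, and $f=\omega^\eta\widetilde f$ with $\|\widetilde f\|_2=1$. Treat $g$ in the same way, with a parameter $a$. Putting $\alpha=\eta a$ and $\beta=\eta b$, we get
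\[
 \log\|e^{-w\cN}\|_{(\eta)}\le\sup_{a,b}\Big\{\log\big\|e^{\alpha x}e^{-w\cN}e^{\beta x}\big\|-\eta\ell(a)-\eta\ell(b)\Big\}.
\]
In the basis $(1,x)$, multiplication by $x$ is $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $e^{-w\cN}=e^{-w/2}D$ with $D=\operatorname{diag}(e^{w/2},e^{-w/2})$. The matrix $e^{\alpha X}De^{\beta X}$ has determinant one, so its singular values are $e^{\pm r/2}$ for some $r\ge0$. The sum of their squares is $\tr(e^{2\alpha X}De^{2\beta X}D^*)$. Using $\tr(DD^*)=2\cosh\tau$ and $\tr(XDXD^*)=2\cos\phi$, we find
\begin{equation}\label{eq:cosh}
 \cosh r=\cosh\tau\cosh2\alpha\cosh2\beta+\cos\phi\,\sinh2\alpha\sinh2\beta.
\end{equation}
As $\cos\phi\ge0$, we may assume $a,b\ge0$. Put $s=\alpha+\beta$. It remains to bound
\[
 F=\frac r2-\frac\tau2-\eta\ell(a)-\eta\ell(b)
\]
by $2\eta\lambda\Psi(u)-\tau u$ for some $u\in[0,1/2]$.

\emph{Step 2: large parameters.}
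Choose $u_0<1/2$ with $\Psi'(u_0)\le1/(4K)$. Put $\gamma=(1/2-u_0)/2$ and $M=3/\gamma$, and suppose that $a+b\ge M$.

By \eqref{eq:cosh}, $\ell(r)\le\ell(2s)+\ell(\tau)$. By convexity, $\ell(r)\ge\ell(2s)+(r-2s)\tanh2s$. Hence
\[
 r\le2s+\ell(\tau)\coth2s\le2s+\frac{\tau^2}2\Big(1+\frac1{2s}\Big).
\]
Using $\ell(a)\ge a-\log2$, the same bound for $b$, and $s\ge M\tau/5$, we obtain
\[
 F\le2\eta\log2-\frac\tau2+\tau\Big(\frac\tau4+\frac\gamma3\Big).
\]
On the other hand, concavity gives $\log2-\Psi(u_0)\le2\gamma/(4K)$. Since $\eta\le K\tau$,
\[
 2\eta\lambda\Psi(u_0)-\tau u_0\ge2\eta\log2-\frac\tau2+\tau\big(\gamma-2K|\lambda-1|\big).
\]
For small $\tau_0$, both $\tau/4$ and $2K|\lambda-1|$ are at most $\gamma/3$. The required bound then holds with $u=u_0$.

\emph{Step 3: bounded parameters.}
Suppose that $a+b\le M$. For small $\tau_0$ we have $s\le1$. Rewrite \eqref{eq:cosh} as
\[
 \sinh^2\frac r2=\sinh^2\frac\tau2+y\cosh\tau,\qquad
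 y=\sinh^2s-\frac12\Big(1-\frac{\cos\phi}{\cosh\tau}\Big)\sinh2\alpha\sinh2\beta.
\]
We have $4\alpha\beta\le\sinh2\alpha\sinh2\beta\le\sinh^2s$ and $1-\cos\phi\ge\phi^2/4$. Thus $0\le y\le\sinh^2s-\phi^2\alpha\beta/2$.

Let $\varphi$ be the inverse of the convex increasing function $z\mapsto\sinh^2\sqrt z$ on $[0,\infty)$. It is concave and increasing, with $\varphi(0)=0$. Moreover, $\varphi'(\sinh^2s)=2s/\sinh2s\ge1/2$. The tangent bound gives $\varphi(y)\le s^2-\phi^2\alpha\beta/4$. Subadditivity and concavity then give
\[
 \frac{r^2}4\le\frac{\tau^2}4+\varphi(y)\cosh\tau\le\frac{\tau^2}4+(1+\tau^2)s^2-\frac{\phi^2\alpha\beta}4.
\]
Put $\bar a=(a+b)/2$, $\bar b=(a-b)/2$ and $\nu=1+\tau^2/2-\phi^2/32$. Then $s=2\eta\bar a$ and $\alpha\beta=\eta^2(\bar a^2-\bar b^2)$. Since $\nu^2\ge1+\tau^2-\phi^2/16$, we obtain
\[
 \frac r2\le J+\frac{\phi^2\eta^2\bar b^2}{4\tau},\qquad J=\sqrt{\tau^2/4+4\eta^2\nu^2\bar a^2}.
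\]
As $\ell''\ge\cosh^{-2}M$ on $[0,M]$, we also have $\ell(a)+\ell(b)\ge2\ell(\bar a)+\bar b^2\cosh^{-2}M$. If $K\tau_0^2\le4\cosh^{-2}M$, the terms in $\bar b$ contribute at most zero to $F$. So
\[
 F\le J-\tau/2-2\eta\ell(\bar a).
\]
Let $x=2\eta\nu\bar a/J\in[0,1)$, and choose $u\in[0,1/2)$ with $2\sqrt{u(1-u)}=x$. Then $1-2u=\tau/(2J)$, so $J=\frac\tau2(1-2u)+2\eta\nu\bar ax$. By the definition of $I$,
\[
 F\le-\tau u+2\eta\big(\nu\bar ax-\ell(\bar a)\big)\le-\tau u+2\eta\big(I(x)+(\nu-1)\bar ax\big).
\]
Finally, $\eta/\tau\in[1/5,K]$, $\nu\in[1/2,2]$ and $\bar a\le M$ imply $x\asymp\bar a$. Hence $\bar ax\asymp I(x)$, with constants that depend only on $K$ and $M$. This gives $(\nu-1)\bar ax\le(C_1\tau^2-c_1\phi^2)I(x)$ for suitable $c_1,C_1$. Since $I(x)=\Psi(u)$, we conclude that $F\le2\eta\lambda\Psi(u)-\tau u$.
\end{proof}

\section{Classical probabilistic tools}\label{app:tools}

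\noindent\textbf{Symmetrization and contraction} \cite[Lemma 11.4 and Theorem 11.6]{BLM13}.
Let $X_i$ be independent and identically distributed, and let $\sigma_i$ be independent uniform signs. For a countable class of integrable functions,
\[
 \E\sup_f|\E_nf-\E f|\le2\,\E\sup_f\Big|\frac1n\sum_i\sigma_if(X_i)\Big|.
\]
Composing all the functions with one $L$-Lipschitz map that fixes zero multiplies the right side by at most $2L$.

\smallskip
\noindent\textbf{Bousquet's inequality} \cite[Theorem 2.3]{Bou02}.
Consider a countable class containing the zero function, whose members satisfy $\E g=0$, $|g|\le1$ and $\E g^2\le v$. Then $Z=\sup_g\sum_ig(X_i)$ satisfies
\[
 \Pp\Big(Z>\E Z+\sqrt{2t(nv+2\E Z)}+t/3\Big)\le e^{-t}.
\]
In Lemma~\ref{lem:clip}, continuity in $v$ lets us pass to a countable dense subset of $\mathcal B$.

\smallskip
\noindent\textbf{Gaussian tails.}
For $r\ge1$, $u,b\ge0$ and $g\sim N(0,1)$,
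\begin{equation}\label{eq:gauss}
 \Pp\big(\chi_r^2\ge4(r+u)\big)\le e^{-u},\qquad
 \Pp\big(\chi_r^2\le r/16\big)\le0.4,\qquad
 \Pp(|g|\ge b)\ge e^{-b^2/2-b}.
\end{equation}
The first two follow from the Chernoff bound, which gives $(e^{15/16}/16)^{r/2}$ in the second case. The third follows from the identity $\Pp(|g|\ge b)=e^{-b^2/2}\,\E e^{-b|g|}$ and Jensen's inequality.

\end{document}
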